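\documentclass[aps,prl,nofootinbib]{revtex4-1}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\begin{document}

\title{\Large \bf The Onset of Cosmic Acceleration for Arbitrary Dark Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\begin{center} \textbf{Abstract} \end{center}
We determine what the redshift $Z^*$ at which acceleration begins can reveal about dark energy when no formula is assumed for its equation of state $\omega(Z)$. An exact identity converts $Z^*$ and $\Omega_m$ into a sharp lower bound on the rate at which $\omega$ evolves. For any band $\omega_-\le\omega(Z)\le\omega_+$, and any finite data of the kind supplied by acoustic oscillations, we find the exact set of possible $Z^*$. At the central Planck parameters, where a cosmological constant gives $Z^*=0.632$, every dark energy with $\omega\ge-1$ has $Z^*\le0.709$, and this limit is attained. An earlier onset requires $\omega<-1$, by an amount which we compute.
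\end{abstract}

\maketitle

\noindent
\emph{\textbf{Introduction}} ~~~ Since the acceleration of the universe was found \cite{Riess,Perlmutter}, a central question has been whether its cause is a cosmological constant (CC) or something that evolves. Baryon acoustic oscillations (BAO), combined with the cosmic microwave background (CMB) and supernovae, now favor evolution, with a phantom period $\omega<-1$ in the past \cite{DESI,Lodha}. Such conclusions usually pass through a fitting formula, such as the CPL model \cite{CP,Linder}, or through a smoothing prior. It is therefore useful to have statements which hold for every $\omega(Z)$.

\bigskip

\noindent
We consider a flat universe containing matter, radiation and separately conserved dark energy. Put
\begin{equation}
x=1+Z=1/a,\qquad u=\ln x,\qquad s=-1-3\omega .
\end{equation}
Absorbing $8\pi G/3$ into the dark energy density $\rho>0$, the Friedmann and continuity equations read
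\begin{equation}
H^2=Mx^3+Rx^4+\rho ,\qquad \frac{d\ln\rho}{du}=3(1+\omega)=2-s ,
\label{F}
\end{equation}
where $M=\Omega_mH_0^2$ and $R=\Omega_\gamma H_0^2$. Since $\dot a=H/x$,
\begin{equation}
\dot a^2=Mx+Rx^2+\frac{\rho}{x^2},\qquad
\frac{d\,\dot a^2}{du}=\frac{Mx^3+2Rx^4-s\rho}{x^2}.
\label{speed}
\end{equation}
Write $r=\Omega_{DE}/\Omega_m$. Neglecting radiation, the CC model begins to accelerate at $1+Z^*=(2r)^{1/3}$.

\bigskip

\noindent
Frampton and Ludwick \cite{FL} proposed $Z^*$ as a test of evolution. For four two-parameter models they plotted contours of $Z^*$ and identified thresholds above which $\omega$ must evolve. They also advocated the slow variation criterion $|1+\omega|\ll1$. Other studies of $Z^*$ include \cite{Daly,MPP,Lima}, and it was already remarked in \cite{Daly} that a large $Z^*$ calls for a small $\Omega_m$ or for evolution. Sutherland and Rothnie \cite{SR} observed that $Z^*$ hardly depends on a constant $\omega$, so that a discrepant value would exclude that whole class. Recently Akarsu et al.\ \cite{Akarsu} showed that the CPL model accelerates on at most one interval, and Herold, Addison and Riess \cite{Herold} established acceleration from BAO without any reconstruction.

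\bigskip

\noindent
For arbitrary $\omega(Z)$, bounds on $H$ and on distances follow from the weak energy condition \cite{SS} or from a band for $\omega$ \cite{CV}. The closest to our results are those of Lewis and Chamberlain \cite{LC}. They fix the matter density and the distance to last scattering, and show that $\omega\ge-1$ confines several BAO observables to one side of their CC values. No such comparison holds for $Z^*$, which involves the derivative of $H$ and, as we shall see, can move either way.

\bigskip

\noindent
We prove two theorems. The first replaces the thresholds of \cite{FL} by one inequality for all $\omega(Z)$. The second gives necessary and sufficient conditions for a redshift to be the onset of acceleration, given finite data and a band for $\omega$. To our knowledge both are new. They include radiation exactly. The numerical examples neglect it, and are evaluations of the displayed formulas; no fit is performed.

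\bigskip

\noindent
\emph{\textbf{Dark Energy Histories}} ~~~ In place of a list of models we need three definitions.

\bigskip

\noindent
(i) \underline{Histories}

\bigskip

\noindent
Fix finite numbers $\omega_-<\omega_+$ with $\omega_-<-1/3$, and put
\begin{equation}
\alpha=3(1+\omega_-),\qquad \beta=3(1+\omega_+),\qquad s_\pm=-1-3\omega_\pm .
\end{equation}
Note that $s_->s_+$, $s_->0$ and $\alpha<2$. A \emph{history} is a positive function $\rho(x)$ such that $\ln\rho$ is Lipschitz in $u$, with slope in $[\alpha,\beta]$. Thus $\omega(Z)$ is arbitrary within the band. The maximum, the minimum and the weighted geometric mean of two histories are again histories.

\bigskip

\noindent
Among histories with $\rho(y)=t$, the lowest and the highest are
\begin{equation}
L_{y,t}(x)=t\min\{(x/y)^\alpha,(x/y)^\beta\},\qquad
U_{y,t}(x)=t\max\{(x/y)^\alpha,(x/y)^\beta\}.
\end{equation}
These are the constant-$\omega$ comparison solutions used in \cite{CV}.

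\bigskip

\noindent
(ii) \underline{Data}

\bigskip

\noindent
We take $M$ and $R$ as known, and choose nodes $1=x_0<x_1<\dots<x_n$. The Hubble rate is given at every interior node, and optionally at $x_0$ and $x_n$. By Eq.~(\ref{F}) this fixes the density $\rho_i$ at those nodes. For any selection of the intervals $I_k=[x_{k-1},x_k]$ we are also given the value $d_k$ of the comoving length
\begin{equation}
D_k[\rho]=\int_{I_k}\frac{dx}{\sqrt{Mx^3+Rx^4+\rho(x)}},
\end{equation}
which is a decreasing functional of $\rho$. Radial and transverse BAO calibrated by the CMB have this form, with $x_n$ at last scattering.

\bigskip

\noindent
A history \emph{fits} if it reproduces the data. We assume that there is at least one datum and that some history fits. On $I_k$, let $L_k$ be the maximum of $L_{x_i,\rho_i}$ and $U_k$ the minimum of $U_{x_i,\rho_i}$, taken over the measured ends $x_i$ of $I_k$. If neither end is measured, which requires $n=1$, put $L_1=0$ and $U_1=\infty$. Every fitting history lies between $L_k$ and $U_k$. It follows that both take the value $\rho_i$ at each measured end.

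\bigskip

\noindent
(iii) \underline{Onset}

\bigskip

\noindent
An \emph{onset} is a point $x=1+Z^*$ in $(1,x_n)$ at which $\dot a$ takes its least value on $[1,x_n]$. If the expansion passes once from deceleration to acceleration, this is the usual transition redshift. The definition also permits renewed deceleration at late times, provided $\dot a$ does not fall below its value at $Z^*$. When $\omega$ is continuous, $\ddot a=0$ at an onset.

\bigskip

\noindent
\emph{\textbf{Analysis of the Onset}} ~~~ We first ask what a known $Z^*$ implies about $\omega$, and then which values of $Z^*$ the data allow.

\bigskip

\noindent
(i) \underline{The rate of evolution}

\bigskip

\noindent
No band is needed here. A star denotes evaluation at $Z^*$, and $\bar\omega$ is the mean of $\omega$ over $0\le u\le u^*$. Define
\begin{equation}
\nu=\frac{2(\bar\omega-\omega^*)}{u^*}
=\frac{2}{u^{*2}}\int_0^{u^*}u\,\frac{d\omega}{d\ln a}\,du .
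\label{nu}
\end{equation}
The second form follows by integration by parts when $\omega$ is continuously differentiable. It shows that $\nu$ is an average of $d\omega/d\ln a$ with a positive, normalized weight. Define also
\begin{equation}
E=1+u^*+\ln\frac{u^*(\Omega_m+2\Omega_\gamma x^*)}{\Omega_{DE}},\qquad
\Delta(y)=y-1-\ln y\ \ge0 .
\end{equation}
The number $E$ depends only on $Z^*$ and the present density fractions.

\bigskip

\noindent
\textbf{Theorem 1.} \emph{If $\omega$ is continuous and $\ddot a=0$ at $Z^*>0$, then $s^*>0$ and
\begin{equation}
\tfrac32\,u^{*2}\,\nu=E+\Delta(s^*u^*).
\label{identity}
\end{equation}
In particular $\nu\ge 2E/(3u^{*2})$. For any $Z^*$ and density fractions, equality is attained by an $\omega$ linear in $\ln a$.}

\bigskip

\noindent
\emph{Proof.} By Eq.~(\ref{speed}), $\ddot a=0$ means $s^*\rho^*=Mx^{*3}+2Rx^{*4}$, so $s^*>0$. By Eq.~(\ref{F}), $\rho^*=\Omega_{DE}H_0^2\,e^{3u^*(1+\bar\omega)}$. The condition is therefore equivalent to
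\begin{equation}
3u^*\bar\omega=\ln\frac{\Omega_m+2\Omega_\gamma x^*}{\Omega_{DE}}-\ln s^* .
\label{step}
\end{equation}
Add $-3u^*\omega^*=u^*+s^*u^*$. The left side becomes $\frac32u^{*2}\nu$, and the right side becomes $E+\Delta(s^*u^*)$.

\bigskip

\noindent
For equality, take $\omega=\omega^*+\nu(u^*-u)$ with $s^*=1/u^*$ and $\nu=2E/(3u^{*2})$. This satisfies Eq.~(\ref{identity}), and reversing the steps gives $\ddot a=0$ at $Z^*$. \hfill$\square$

\bigskip

\noindent
The extremal model is the logarithmic one of \cite{Efstathiou}, and it has an ordinary transition in the range of interest. Indeed, for $E\ge0$ the function $\ln[s\rho/(Mx^3+2Rx^4)]$ is concave in $u$ and vanishes at $u^*$. It is positive at $u=0$ when $(1-2E)\Omega_{DE}>u^*(\Omega_m+2\Omega_\gamma)$. The model then accelerates for $0\le Z<Z^*$ and decelerates for $Z>Z^*$.

\bigskip

\noindent
Now neglect radiation, and let $W$ be the Lambert function, $We^{W}=y$. The condition $E>0$ becomes
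\begin{equation}
1+Z^*>\exp W(r/e).
\label{Lambert}
\end{equation}
Above this threshold $\bar\omega>\omega^*$, so $\omega$ can be neither constant nor nondecreasing in $Z$. At the threshold the extremal model has constant $\omega$. For $\Omega_m=0.275$ and $0.255$ the threshold is $Z^*=0.744$ and $0.8105$. The values $0.75$ and $0.810$ found in \cite{FL} for particular models are thus instances of a general law.

\bigskip

\noindent
The remaining thresholds of \cite{FL} concern $\omega(0)$. Suppose that $\bar\omega\le\theta\omega^*+(1-\theta)\omega(0)$ with $0<\theta\le1$, and that $\omega(0)\le-1$. Then $3(1+\bar\omega)\le\theta(2-s^*)$. Insert this in Eq.~(\ref{step}) and use $\ln s^*-\theta u^*s^*\le-1-\ln(\theta u^*)$ to obtain
\begin{equation}
1+(3-2\theta)u^*+\ln(\theta u^*)\le\ln r .
\end{equation}
Every $\omega$ convex in $u$ admits $\theta=1/2$. For all such models, with $\Omega_m=0.275$, a value $Z^*>0.809$ therefore forces $\omega(0)>-1$. This contains the threshold $0.81$ found in \cite{FL} for $\omega_0+\omega_1Z/(2+Z)$, which is convex when $\omega_1<0$. A model linear in $Z$ has $\theta=1/u^*-1/Z^*$, and we recover their $0.831$.

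\bigskip

\noindent
The threshold (\ref{Lambert}) equals the CC prediction when $u^*=1/2$, that is, when $\Omega_m=2/(2+e^{3/2})=0.3086$. This locates the coincidence noticed in \cite{SR} and turns it to advantage. Near the CC model $s^*u^*$ is close to $1$, where $\Delta$ vanishes to second order, so that $E$ almost determines $\nu$.

\bigskip

\noindent
For example, $Z^*=0.74$ and $\Omega_m=0.31$ give $E=0.163$ and $\nu\ge0.35$. If also $|1+\omega^*|\le0.1$, then $\Delta\le0.032$, and $0.35\le\nu\le0.43$ for any $\omega(Z)$.

\bigskip

\noindent
(ii) \underline{The coasting obstacle}

\bigskip

\noindent
We return to the band. By Eq.~(\ref{speed}), $\dot a^2\ge c$ is equivalent to $\rho\ge C_c$, where
\begin{equation}
C_c(x)=cx^2-Mx^3-Rx^4
\end{equation}
is the density which makes the universe coast. An onset is a point where $\rho$ touches one of these curves from above. For $c>0$, define $A_c<B_c$ by
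\begin{equation}
\Gamma_+(A_c)=c=\Gamma_-(B_c),\qquad
\Gamma_\pm(x)=Mx+Rx^2+\frac{Mx+2Rx^2}{s_\pm}.
\end{equation}
If $s_+\le0$, set $\Gamma_+=\infty$ and $A_c=0$. Finally let
\begin{equation}
O_c(x)=\begin{cases}
C_c(A_c)\,(x/A_c)^\beta, & x<A_c,\\
C_c(x), & A_c\le x\le B_c,\\
C_c(B_c)\,(x/B_c)^\alpha, & x>B_c .
\end{cases}
\end{equation}
In order of time, this universe has $\omega=\omega_-$, then coasts, then has $\omega=\omega_+$. Passing to the least Lipschitz majorant of a curve is a standard device \cite{McShane}. A spliced model with the coasting phase placed first was used for comparison in \cite{SR}.

\bigskip

\noindent
\textbf{Lemma.} \emph{(a) $O_c$ is a history and $O_c\ge C_c$. On $[1,x_n]$ it increases continuously and strictly with $c$, from $0$ to $\infty$.}

\noindent
\emph{(b) If a history $\rho$ has an onset at $x$, with $\dot a^2=c$ there, then $\Gamma_-(x)\le c\le\Gamma_+(x)$, and $\rho\ge O_c$ on $[1,x_n]$.}

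\bigskip

\noindent
\emph{Proof.} Where $C_c$ is positive,
\begin{equation}
\frac{d\ln C_c}{du}=2-\frac{Mx+2Rx^2}{c-Mx-Rx^2}.
\label{slope}
\end{equation}
This decreases strictly from $2$ to $-\infty$, and lies in $[\alpha,\beta]$ exactly on $[A_c,B_c]$. So $\ln C_c$ is concave in $u$, and $\ln O_c$ continues it along its tangents at $A_c$ and $B_c$. Hence $O_c$ is a history lying above $C_c$.

\bigskip

\noindent
A history which is at least $O_c$ at $B_c$ remains so for $x>B_c$, because $O_c$ has the least permitted slope there. The same holds for $x<A_c$, where $O_c$ has the greatest permitted slope. Strict inequalities propagate in the same way. For $c'>c$ we have $O_{c'}\ge C_{c'}>O_c$ on $[A_c,B_c]$, and hence $O_{c'}>O_c$ everywhere.

\bigskip

\noindent
Continuity in $c$ is clear from the definition. As $c\to\infty$, $O_c\ge C_c\to\infty$. As $c\to0$, we have $B_c\to0$ and $O_c=O(B_c^{3-\alpha})\to0$ uniformly on $[1,x_n]$. This proves (a).

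\bigskip

\noindent
For (b), we have $U_{x,\rho(x)}\ge\rho\ge C_c$ on both sides of $x$, with equality at $x$. The slope (\ref{slope}) at $x$ must therefore lie in $[\alpha,\beta]$. This says that $A_c\le x\le B_c$, which is the first claim. On the part of $[A_c,B_c]$ inside $[1,x_n]$, which contains $x$, we have $\rho\ge C_c=O_c$. The propagation argument extends this to all of $[1,x_n]$. \hfill$\square$

\bigskip

\noindent
(iii) \underline{The possible onsets}

\bigskip

\noindent
Raise the obstacle until it conflicts with the data. That is, let $\hat c$ be the largest $c$ such that
\begin{equation}
O_c(x_i)\le\rho_i \qquad\text{and}\qquad D_k[\max(L_k,O_c)]\ge d_k
\label{chat}
\end{equation}
for all measured nodes and intervals. For small $c$, $O_c$ lies below a given fitting history, so these conditions hold. For large $c$ they fail. By the Lemma they hold precisely for $0<c\le\hat c$.

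\bigskip

\noindent
\textbf{Theorem 2.} \emph{Let $1<x<x_n$ and $x\in I_j$. Put $c=\min\{\hat c,\Gamma_+(x)\}$ and $t=C_c(x)$. Then $x$ is an onset of some fitting history if and only if}
\begin{align}
&x\le B_{\hat c}, \label{T1}\\
&t\ge L_j(x), \label{T2}\\
&D_j[\min(U_j,U_{x,t})]\le d_j \quad\text{if $d_j$ is measured.} \label{T3}
\end{align}

\bigskip

\noindent
\emph{Proof.} Suppose that $\rho$ fits and has an onset at $x$, with $\dot a^2=c'$ there. By the Lemma, $\rho\ge\max(L_k,O_{c'})$ on each $I_k$. Thus $c'$ satisfies (\ref{chat}), and $c'\le\hat c$. The Lemma also gives $\Gamma_-(x)\le c'\le\Gamma_+(x)$. So $\Gamma_-(x)\le\hat c$, which is (\ref{T1}), and $c'\le c$. Consequently
\begin{equation}
L_j(x)\le\rho(x)=C_{c'}(x)\le t .
\end{equation}
This gives (\ref{T2}). It also gives $\rho\le\min(U_j,U_{x,t})$ on $I_j$, and hence (\ref{T3}).

\bigskip

\noindent
Conversely, assume the three conditions. By (\ref{T1}) and the choice of $c$ we have $\Gamma_-(x)\le c\le\Gamma_+(x)$, so that $O_c(x)=t>0$. On each $I_k$ define two histories,
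\begin{equation}
f_k=\max(L_k,O_c),\qquad
g_k=\begin{cases}U_k,&k\ne j,\\ \min(U_j,U_{x,t}),&k=j.\end{cases}
\end{equation}
Since $c\le\hat c$, the history $f_k$ takes the measured end values, and so $f_k\le U_k$. By (\ref{T2}), $f_j(x)=t$, and so $f_j\le U_{x,t}$. Thus $f_k\le g_k$ for every $k$. As $g_k\le U_k$ and $g_j(x)\le t$, it follows that $g_k$ also takes the measured end values and that $g_j(x)=t$.

\bigskip

\noindent
On each measured interval,
\begin{equation}
D_k[g_k]\le d_k\le D_k[f_k].
\end{equation}
The right inequality is (\ref{chat}). The left one is (\ref{T3}) if $k=j$, and otherwise holds because a fitting history lies below $U_k$. By continuity, some $\lambda_k\in[0,1]$ gives $D_k[f_k^{1-\lambda_k}g_k^{\lambda_k}]=d_k$. On the unmeasured intervals take $\lambda_k=0$.

\bigskip

\noindent
The pieces $f_k^{1-\lambda_k}g_k^{\lambda_k}$ agree at the interior nodes, since all of these are measured. They join into a fitting history $\rho\ge O_c\ge C_c$ with $\rho(x)=C_c(x)$. So $\dot a^2\ge c$ throughout, with equality at $x$. \hfill$\square$

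\bigskip

\noindent
A search over all functions $\omega(Z)$ has been reduced to finding one number, $\hat c$, and checking three inequalities. The data are never differentiated.

\bigskip

\noindent
\emph{\textbf{Slowly Varying and Non-Phantom Criteria}} ~~~ We apply Theorem 2 in three cases, each with $n=1$ and $x_1$ at last scattering. From here on we neglect radiation and use units with $M=1$, so that $\Gamma_\pm(x)=(1+1/s_\pm)x$.

\bigskip

\noindent
(i) \underline{Slow variation, with $\Omega_m$ known}

\bigskip

\noindent
This is the setting of \cite{FL}. The only datum is $\rho_0=r$, and the band is $|1+\omega|\le\epsilon$, so $s_\pm=2\mp3\epsilon$. Assume $rs_+>1$, which means that every model in the band accelerates today.

\bigskip

\noindent
For $A_c\ge1$ we have $O_c(1)=A_c^{1+s_+}/s_+$. Hence
\begin{equation}
A_{\hat c}=(rs_+)^{1/(1+s_+)},\qquad B_{\hat c}=\frac{1+1/s_+}{1+1/s_-}\,A_{\hat c}.
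\end{equation}
For $x\le A_{\hat c}$ we have $t=x^3/s_+$, and (\ref{T2}) reads $x^{1+s_-}\ge rs_+$. For $A_{\hat c}\le x\le B_{\hat c}$ that condition is automatic, since $t=O_{\hat c}(x)$ and $O_{\hat c}(1)=r$. The possible onsets are therefore exactly
\begin{equation}
\big[(2-3\epsilon)r\big]^{\frac{1}{3(1+\epsilon)}}\ \le\ 1+Z^*\ \le\
\frac{(1-\epsilon)(2+3\epsilon)}{(1+\epsilon)(2-3\epsilon)}\,
\big[(2-3\epsilon)r\big]^{\frac{1}{3(1-\epsilon)}} .
\label{band}
\end{equation}

\bigskip

\noindent
With the value $r=0.725/0.274$ used in \cite{FL} and $\epsilon=0.1$, this is $0.577\le Z^*\le0.932$, around the CC value $0.743$. Their smooth example in the same band gives $0.729$. Slow variation thus leaves far more room for $Z^*$ than that example suggests.

\bigskip

\noindent
(ii) \underline{The CMB distance alone}

\bigskip

\noindent
Let the only datum be the distance $d_1$ to last scattering. Take any $\omega_+\ge-1/3$; the answer does not depend on which. Then $A_c=0$, and $\hat c$ solves $D_1[O_{\hat c}]=d_1$. Condition (\ref{T2}) is empty, and (\ref{T3}) follows from (\ref{T1}) because $U_{x,t}\ge O_{\hat c}$. The possible onsets are exactly
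\begin{equation}
1<1+Z^*\le X,\qquad X=B_{\hat c}.
\end{equation}

\bigskip

\noindent
To evaluate $X$, label the data by the CC model with the same $M$ and $d_1$. Call its parameters $H_0^\Lambda$, $\Omega_m^\Lambda$ and $r_\Lambda=(1-\Omega_m^\Lambda)/\Omega_m^\Lambda$. For $\omega_-\le-1$ we may extend both distance integrals to infinity, which changes their difference by only $O(x_1^{-7/2})$. Splitting $D_1[O_{\hat c}]$ at $X$, and putting $x=Xy$ in the upper part, gives
\begin{equation}
\frac{1}{\sqrt X}\left[J(s_-)+\frac{\ln X}{\sqrt{1+1/s_-}}\right]
=\int_1^\infty\frac{dx}{\sqrt{x^3+r_\Lambda}},
\label{X}
\end{equation}
where
\begin{equation}
J(s)=\int_1^\infty\frac{dy}{\sqrt{y^3+y^{2-s}/s}}
=\sum_{m=0}^\infty\binom{-1/2}{m}\frac{s^{-m}}{m(1+s)+1/2}.
\end{equation}

\bigskip

\noindent
For the Planck value $\Omega_m^\Lambda=0.315$ \cite{Planck}, the right side of Eq.~(\ref{X}) is $1.81855$ and the CC model has $Z^*=0.632$. The solutions are as follows.

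\begin{center}
\begin{tabular}{c|ccccc}
floor $\omega_-$ & $-1$ & $-1.05$ & $-1.1$ & $-1.2$ & $\to-\infty$\\ \hline
$J(s_-)$ & ~$1.93989$~ & ~$1.94579$~ & ~$1.95085$~ & ~$1.95904$~ & $2$\\
largest $Z^*$ & $0.709$ & $0.761$ & $0.808$ & $0.890$ & $1.73$
\end{tabular}
\end{center}

\noindent
The first column is the limit for all non-phantom dark energy:
\begin{equation}
\omega(Z)\ge-1\ \text{ for all } Z \qquad\Longrightarrow\qquad Z^*\le0.709 .
\label{main}
\end{equation}
It covers any number of uncoupled canonical scalar fields with any positive potential. The Planck error $\pm0.007$ on $\Omega_m^\Lambda$ moves the limit by $\mp0.023$. The other columns show how far below $-1$ an earlier onset forces $\omega$ to go. For instance, $Z^*>0.81$ requires $\omega<-1.1$ at some redshift.

\bigskip

\noindent
The history which attains (\ref{main}) has $\omega=-1$ for $x>X$ and $\omega=-X/(3X-2x)$ for $x<X$. It coasts, but the limit is not lowered by demanding a single strict transition. To see this, add $\eta x^2\ln^2(B_c/x)$ to $O_c$ on $[1,B_c]$. There the slope (\ref{slope}) stays below $\beta$, and exceeds $\alpha$ by at least a positive constant times $\ln(B_c/x)$. So the sum is still a history for small $\eta>0$. It accelerates for $x<B_c$ and decelerates for $x>B_c$. A shift of $c$ away from $\hat c$, vanishing with $\eta$, restores the distance.

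\bigskip

\noindent
(iii) \underline{The CMB distance and $H_0$}

\bigskip

\noindent
Keep $\omega_+\ge-1/3$, set $\omega_-=-1$, and add the datum $\rho_0=H_0^2-1$. A fit requires $H_0\le H_0^\Lambda$ \cite{LC}. We assume that $H_0$ exceeds the value in the extremal history of case (ii), which is $0.90\,H_0^\Lambda$.

\bigskip

\noindent
An obstacle with $O_c(1)=\rho_0$ then lies above that history, and gives too short a distance. So it is the distance condition in (\ref{chat}) which fixes $\hat c$, and the history $\max(\rho_0,O_{\hat c})$ fits. This history has constant density for $x>X=B_{\hat c}$, coasts on an interval $[Y,X]$, and has constant density again for $x<Y$. The endpoints satisfy
\begin{equation}
\tfrac32XY^2-Y^3=\rho_0,\qquad
\int_1^Y\frac{dx}{\sqrt{x^3+\rho_0}}+\frac{J(2)+\sqrt{2/3}\,\ln(X/Y)}{\sqrt X}
=\int_1^\infty\frac{dx}{\sqrt{x^3+r_\Lambda}} .
\end{equation}

\bigskip

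\noindent
Conditions (\ref{T1}) and (\ref{T2}) say that $Y\le x\le X$, and every such point is an onset of the history just described. Hence \emph{the onsets allowed to all non-phantom dark energy are exactly the coasting interval of this one history.}

\bigskip

\noindent
For $H_0=H_0^\Lambda$ the interval shrinks to the CC value $0.632$. For $H_0=0.99\,H_0^\Lambda$ it is
\begin{equation}
0.398\le Z^*\le0.652 .
\label{withH0}
\end{equation}
Non-phantom dark energy can therefore delay the onset considerably, but can advance it only a little.

\bigskip

\noindent
\emph{\textbf{Discussion and Conclusions}} ~~~ The proposal of \cite{FL} can be carried out without choosing a model. A value of $Z^*$ above the threshold (\ref{Lambert}) proves that $\omega$ evolves, at a rate bounded by Theorem 1. A value above the limit (\ref{main}) proves that $\omega<-1$ at some time. Neither threshold can be improved on the same information, and Theorem 2 gives the exact range of $Z^*$ when BAO measurements are added.

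\bigskip

\noindent
These thresholds lie in the range now under discussion. CPL fits give $Z^*=0.86$ for Planck with DESI, and $0.74$ when the Pantheon+ supernovae are included \cite{Ferri}. At the central Planck parameters both exceed the limit (\ref{main}), and both lie well outside the range (\ref{withH0}). These values are outputs of a parametrization, however, and we claim no detection.

\bigskip

\noindent
The direct evidence is still weak. The DESI radial measurements \cite{DESI} give $(1+Z)/(Hr_d)=33.2\pm0.6$ at $Z=0.706$ and $34.1\pm0.4$ at $Z=0.934$, where $r_d$ is the sound horizon. This quantity is proportional to $1/\dot a$. With a single transition, a rise between the two redshifts would imply $Z^*>0.706$, but the observed rise is only $1.4\sigma$. More precise radial BAO in this range would test Eq.~(\ref{main}) directly.

\bigskip

\noindent
Theorem 2 treats the data as exact. With errors, one takes the union of the allowed onsets over a confidence region for the data and for $M$. The result contains the true $Z^*$ with at least the same confidence, whatever $\omega(Z)$ may be within the band. A node with a measured distance but no measured Hubble rate is handled by a union over that rate. The history constructed in the proof may coast, or have several local minima of $\dot a$. Restricting to a single strict transition preserves all our exclusions, though for general data it may add others.

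\bigskip

\noindent
Finally, we have assumed flatness, general relativity, separately conserved matter, and a standard calibration of $M$ and of the distance to last scattering. A model-independent measurement of $Z^*$ above the limit (\ref{main}) would show that one of these fails, or else that dark energy violates the null energy condition.

\end{document}
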